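\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,dsfont,hyperref}

\newtheorem{Df}{Definition}
\newtheorem{theorem}[Df]{Theorem}
\newtheorem{lemma}[Df]{Lemma}
\newtheorem{proposition}[Df]{Proposition}
\newtheorem{corollary}[Df]{Corollary}
\numberwithin{Df}{subsection}
\numberwithin{equation}{subsection}

\newcommand{\coev}{\operatorname{coev}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tev}{\widetilde{\operatorname{ev}}}
\newcommand{\tcoev}{\widetilde{\operatorname{coev}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tilt}{\operatorname{Tilt}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
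\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Nt}{\widetilde{\mathcal{N}}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\unit}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\brk}[1]{\langle #1\rangle}

\begin{document}
\title[Classifying trace functions]{Classifying trace functions on ideals in nonsemisimple categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the space of traces on an arbitrary right ideal of a pivotal
category. In a Krull--Schmidt category, the traces with maximal kernel are
classified by self-dual Duflo objects, and we obtain a necessary and
sufficient condition for any indecomposable object to be ambidextrous. For
quantum groups at a root of unity we determine all traces on all ideals of
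tilting modules: they have a basis indexed by the irreducible components of
the support variety. We also show that every simple module is ambidextrous.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The categorical trace of a nonsemisimple pivotal category $\cat$ usually
vanishes on its proper ideals. The modified traces of \cite{GKP1,GPV} take
its place, and the basic problem is to decide how many of them a given ideal
carries. Geer, Kujawa and Patureau-Mirand \cite{GKP2} solved this problem for
the right ideal $I_V$ generated by an absolutely simple object $V$. They
single out an indecomposable summand of $V\otimes V^*$ and prove that $V$ is
ambidextrous, so that $I_V$ has a nonzero trace, exactly when this summand is
self-dual. The trace is then unique up to a scalar.

Later work settled the case of the ideal of projective objects
\cite{BBG,GKP3,SS}. The existence and uniqueness theorems of \cite{GKP3} also
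apply to other ideals, provided one has an indecomposable object $P$ with
$\Hom(\unit,P)$ and $\Hom(P,\unit)$ one-dimensional. Traces on a two-sided
ideal are known to be dual to the admissible skein module of the disc
\cite{CGP}. For tilting modules, Heidersdorf and Wenzl \cite{HW} produced a
nonzero trace on each nonzero ideal by deformation. Their construction gives
existence, and leaves the problem of finding all the traces.

We first describe the traces on any right ideal of any pivotal category over
a commutative ring (Theorem~\ref{T:pairs}). In a Krull--Schmidt category we
turn this into a condition on objects. Each indecomposable $V$ has a
distinguished indecomposable summand $D_V$ of $V\otimes V^*$. Call a trace
\emph{simple} if the kernel of its pairing is a maximal ideal of morphisms.
Our main result, Theorem~\ref{T:main}, says the following.
\begin{itemize}
\item Up to scalars, the simple traces on an arbitrary right ideal $I$
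correspond to the maximal ideals of the form $I_V\subseteq I$ for which
$D_V\cong D_V^*$.
\item An indecomposable object $V$ is ambidextrous if and only if $D_V$ is
self-dual and occurs exactly once in $V\otimes V^*$.
\item The space of all traces on $I_V$ is dual to an explicit quotient of
$\Hom(D_V^*,D_V)$.
\end{itemize}
No object is assumed to be simple or projective, and no condition is placed
on $\Hom(\unit,D_V)$.

One would like the word ``simple'' to be superfluous, so that $I_V$ has a
nonzero trace only if $D_V$ is self-dual, and then only one. This is false:
both assertions fail for the group $A_4$ in characteristic two
(Section~\ref{SS:A4}). We prove that it is true for tilting modules of a
quantum group at a root of unity, under the usual conditions on its order.
There the nonzero ideals $I_Z$ are indexed by closed unions $Z$ of nilpotent
orbits, and Theorem~\ref{T:quantum} gives
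\[
\dim\{\text{traces on }I_Z\}=\#\{\text{irreducible components of }Z\}.
\]
The lower bound comes from the main theorem. The upper bound is a calculation
in the local cohomology of the nilpotent cone. Finally, where \cite{GKP2}
shows that the Steinberg module is ambidextrous, we show that all simple
modules are, and that they satisfy the analogue of the generalized
Kac--Wakimoto conjecture of \cite{GKP1} (Theorem~\ref{T:simples}).

\subsection{Sources of the methods}
The object $D_V$ is a form of the Duflo involution of Mazorchuk and Miemietz
\cite{MM}. A theory of these objects in rigid monoidal categories is developed
by Coulembier, Etingof and Ostrik in \cite[Appendix A]{CEO}. Studying ideals
of morphisms through $\Hom(\unit,-)$ is the method of \cite{Cou}, and largest
ideals like the one in Lemma~\ref{L:M} appear in \cite{CEO}. We claim no
novelty for these tools, and we prove the few facts about them that we need.

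\section{Traces on Pivotal $\kk$-categories}

\subsection{Traces}
Let $\kk$ be a commutative ring and $\cat$ an essentially small strict pivotal
$\kk$-category. As in \cite{GKP2}, the duality morphisms are
\begin{align*}
\coev_V&:\unit\to V\otimes V^*, & \ev_V&:V^*\otimes V\to\unit,\\
\tcoev_V&:\unit\to V^*\otimes V, & \tev_V&:V\otimes V^*\to\unit.
\end{align*}
A \emph{right ideal} is a full subcategory $I$ closed under retracts and under
$-\otimes W$ for all $W\in\cat$. The retracts of the objects $V\otimes W$ form
the right ideal $I_V$. By a \emph{trace} on $I$ we always mean a right trace.
This is a family of linear maps $\mt_U:\End(U)\to\kk$, $U\in I$, such that
$\mt_U(gf)=\mt_{U'}(fg)$ for $f:U\to U'$ and $g:U'\to U$ in $I$, and
\[
\mt_{U\otimes W}(f)=
\mt_U\big((\Id_U\otimes\tev_W)(f\otimes\Id_{W^*})(\Id_U\otimes\coev_W)\big)
\]
for $U\in I$, $W\in\cat$ and $f\in\End(U\otimes W)$.

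For $f:U\to U'$ and $g:U'\to U$ put
\[
\hat f=(f\otimes\Id_{U^*})\coev_U:\unit\to U'\otimes U^*,\qquad
\check g=\tev_U(g\otimes\Id_{U^*}):U'\otimes U^*\to\unit .
\]
Both $f\mapsto\hat f$ and $g\mapsto\check g$ are linear bijections.

\subsection{The space of traces}
For a full subcategory $\cA$, let $\PP(\cA)$ be the quotient of
\[
\bigoplus_{X\in\cA}\Hom(X,\unit)\otimes_\kk\Hom(\unit,X)
\]
by the relations $[af,b]=[a,fb]$ for morphisms $f$ of $\cA$. Here $[a,b]$
denotes the class of $a\otimes b$.

\begin{theorem}\label{T:pairs}
For any right ideal $I$, the formulas
\[
\lambda[a,b]=\mt_X(ba),\qquad \mt_U(f)=\lambda[\tev_U,\hat f]
\]
are inverse linear bijections between traces $\mt$ on $I$ and linear forms
$\lambda$ on $\PP(I)$.
\end{theorem}

\begin{proof}
Given $\mt$, cyclicity shows that $\lambda$ is well defined. The right partial
trace of $\hat f\,\tev_U\in\End(U\otimes U^*)$ over $U^*$ is $f$, so the
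second formula recovers $\mt$.

Given $\lambda$, define $\mt$ by the second formula. For $f:U\to U'$ and
$g:U'\to U$ we have $\check g=\tev_{U'}(\Id_{U'}\otimes g^*)$ and
$(\Id_{U'}\otimes g^*)\hat f=\widehat{fg}$. Therefore
\begin{equation}\label{E:pairing}
\mt_U(gf)=\lambda[\check g,\hat f]=\mt_{U'}(fg).
\end{equation}
For the partial trace property, write
$\tev_{U\otimes W}=\tev_U(\Id_U\otimes\tev_W\otimes\Id_{U^*})$ and move the
second factor across the comma. Thus $\mt$ is a trace. Finally, for
$a:X\to\unit$ and $b:\unit\to X$ we have $\widehat{ba}=(\Id_X\otimes a^*)b$
and $\tev_X(\Id_X\otimes a^*)=a$. Hence $\mt_X(ba)=\lambda[a,b]$.
\end{proof}

A \emph{cover} for $I$ is a morphism $A\to\unit$ with $A\in I$ through which
every $X\to\unit$ with $X\in I$ factors. A \emph{hull} $\unit\to A'$ is defined
dually. By adjunction, every morphism $V\otimes W\to\unit$ has the form
$\tev_V(\Id_V\otimes g)$. Passing to retracts, we see that $\tev_V$ is a cover
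for $I_V$, for any object $V$. Likewise $\coev_V$ is a hull.

\begin{lemma}\label{L:formula}
If $\eps:A\to\unit$ is a cover and $\eta:\unit\to A'$ is a hull for $I$, then
$f\mapsto[\eps,f\eta]$ induces an isomorphism
\[
\Hom(A',A)\big/\big(\{f:\eps f=0\}+\{f:f\eta=0\}\big)\cong\PP(I).
\]
\end{lemma}

\begin{proof}
The map is well defined since $[\eps,f\eta]=[\eps f,\eta]$. Given
$a:X\to\unit$ and $b:\unit\to X$, write $a=\eps g$ and $b=h\eta$. Other choices
of $g$ or $h$ change $gh$ by an element of one of the two displayed
submodules. The assignment $[a,b]\mapsto gh$ is bilinear, respects the
relations, and is the inverse map.
\end{proof}

\section{Main Theorem}

\subsection{The Duflo object}
From now on $\kk$ is a field, $\cat$ is additive, and every object is a finite
direct sum of objects whose endomorphism rings are local with residue field
$\kk$. For indecomposable $V$ we write $f\mapsto\brk f$ for the quotient map
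$\End(V)\to\kk$, and $[X:V]$ for the multiplicity of $V$ as a summand of $X$.
Ideals are taken to be closed under finite direct sums, which does not affect
their traces.

\begin{lemma}\label{L:duflo}
Let $V$ be indecomposable. There is an indecomposable summand
$i:D\to V\otimes V^*$ such that $\eps=\tev_V\,i$ is a cover and
$\eta=\eps^*:\unit\to D^*$ is a hull for $I_V$. Moreover:
\begin{enumerate}
\item if $Y$ is indecomposable and $Y\to\unit$ is a cover for $I_V$, then
$Y\cong D$; if $\unit\to Y$ is a hull, then $Y\cong D^*$;
\item if $\eps$ or $\eta$ factors through an object $Y$, then $V\in I_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_k$ be the idempotents of a decomposition of $V\otimes V^*$ into
indecomposables, and write $\tev_Ve_k=\check g_k$ with $g_k\in\End(V)$. As
$\sum g_k=\Id_V$, some $g_k$ is invertible. Then
$\tev_V=\tev_Ve_k(g_k^{-1}\otimes\Id_{V^*})$, so the $k$th summand gives a
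cover $\eps$. Under $(V\otimes V^*)^*\cong V\otimes V^*$ the dual of $\tev_V$
is $\coev_V$. Thus $D^*\in I_V$ and $\coev_V$ factors through $\eta$, so $\eta$
is a hull. Both $\eps$ and $\eta$ are nonzero, since $V\ne0$.

If $\eps':Y\to\unit$ is another cover, write $\eps=\eps'f$ and $\eps'=\eps g$.
Then $\eps(\Id-gf)=0$, so $gf$ is invertible and $Y\cong D$. The proof for
hulls is the same. In (2), one of the identities
\[
\Id_V=(\tev_V\otimes\Id_V)(\Id_V\otimes\tcoev_V)
=(\Id_V\otimes\ev_V)(\coev_V\otimes\Id_V)
\]
factors $\Id_V$ through $Y\otimes V$.
\end{proof}

We call $D_V=D$ the \emph{Duflo object} of $V$. It depends only on $I_V$, and
$I_D=I_V$. Since $\eps$ and $\eta$ are nonzero, the rules
\[
\alpha(\eps g)=\brk g,\qquad \beta(h\eta)=\brk h
\]
define nonzero linear forms on $\Hom(D,\unit)$ and $\Hom(\unit,D^*)$.

\subsection{Simple traces}
An \emph{ideal of morphisms} in a right ideal $I$ is a family of subspaces of
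the spaces $\Hom(U,U')$, $U,U'\in I$, that is stable under composition on
either side and under $-\otimes\Id_W$ for $W\in\cat$. The trace axioms show
that
\[
\ker\mt=\{f:U\to U'\mid \mt_U(gf)=0\text{ for all }g:U'\to U\}
\]
is an example. We say that $\mt$ is \emph{simple} if $\ker\mt$ is a maximal
proper ideal of morphisms. For indecomposable $V\in I$ with Duflo object $D$,
put
\[
\cM_V=\{f:U\to U'\mid\beta(p\hat f)=0
\text{ for all }p:U'\otimes U^*\to D^*\}.
\]

\begin{lemma}\label{L:M}
The family $\cM_V$ is the largest ideal of morphisms in $I$ which does not
contain $\Id_V$.
\end{lemma}

\begin{proof}
If $f'$ is $gf$, $fg$ or $f\otimes\Id_W$, then $\widehat{f'}=r\hat f$ for some
$r$. So $\cM_V$ is an ideal. It omits $\Id_V$ because $\eta$ factors through
$\coev_V$. Suppose $f\notin\cM_V$. Then $p\hat f=h\eta$ for some $p$ and some
invertible $h$, and hence $\coev_V=r\hat f$ for some $r$. Therefore
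\[
\Id_V=(\Id_V\otimes\ev_V)(r\otimes\Id_V)
(f\otimes\Id_{U^*\otimes V})(\coev_U\otimes\Id_V)
\]
lies in every ideal containing $f$.
\end{proof}

\begin{lemma}\label{L:unique}
Suppose $\mt$ is a nonzero trace on $I_V$ and $\mt_V$ vanishes on
$\cM_V\cap\End(V)$. Then $D\cong D^*$. Any two such traces are proportional.
\end{lemma}

\begin{proof}
Let $f:D^*\to D$ be a non-isomorphism, and define $g\in\End(V)$ by
$\hat g=if\eta$. For every $p:V\otimes V^*\to D^*$ the morphism $pif$ is not
invertible, so $g\in\cM_V$. The linear form attached to $\mt$ thus satisfies
\[
\lambda[\eps,f\eta]=\lambda[\tev_V,\hat g]=\mt_V(g)=0.
\]
By Lemma~\ref{L:formula}, $f\mapsto\lambda[\eps,f\eta]$ is a nonzero form on
$\Hom(D^*,D)$ which determines $\mt$. So an isomorphism exists, and the form
vanishes on the hyperplane of non-isomorphisms.
\end{proof}

For indecomposable $V\in I$, we say that $I_V$ is \emph{maximal in $I$} if it
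is maximal among the ideals $I_U$ with $U\in I$ indecomposable.

\begin{lemma}\label{L:exist}
If $I_V$ is maximal in $I$ and $D\cong D^*$, then $I$ has a simple trace
$\mt^V$. For $U,U'\in I$, the pairing $(g,f)\mapsto\mt^V_U(gf)$ on
$\Hom(U',U)\times\Hom(U,U')$ has rank $[U'\otimes U^*:D]$. For indecomposable
$U$, we have $\mt^V_U\neq0$ if and only if $I_U=I_V$.
\end{lemma}

\begin{proof}
Identify $D^*$ with $D$. Let $Y\in I$ be indecomposable with $Y\not\cong D$.
We claim that $\alpha$ kills all composites $D\to Y\to\unit$. Otherwise $\eps$
factors through some $a:Y\to\unit$. Then $I_Y=I_V$ by Lemma~\ref{L:duflo}(2)
and maximality, so $a$ is a cover for $I_V$. This contradicts
Lemma~\ref{L:duflo}(1). In the same way $\beta$ kills all composites
$\unit\to Y\to D$.

For each $X\in I$ fix a decomposition $X\cong\bigoplus X_k$ into
indecomposables, with $X_k=D$ whenever $X_k\cong D$. Let $i_k,p_k$ be the
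inclusions and projections, and put
\[
\lambda[a,b]=\sum_{k:\,X_k=D}\alpha(ai_k)\,\beta(p_kb).
\]
By linearity it suffices to check $\lambda[af,b]=\lambda[a,fb]$ when $f$ has a
single nonzero matrix entry $f_0$. If the source and target of $f_0$ are both
$D$, use $\alpha(a'f_0)=\alpha(a')\brk{f_0}$ and
$\beta(f_0b')=\brk{f_0}\beta(b')$. In all other cases both sides vanish by the
claim. So $\lambda$ defines a trace $\mt^V$.

The pairing $\lambda$ on $\Hom(X,\unit)\times\Hom(\unit,X)$ has rank $[X:D]$,
and \eqref{E:pairing} gives the rank formula. If $U$ is indecomposable and
$\mt^V_U\ne0$, then $D\in I_U$, and so $I_U=I_V$ by maximality. Conversely, if
$I_U=I_V$, then $D\cong D_U$ is a summand of $U\otimes U^*$ and $\mt^V_U\neq0$.

By \eqref{E:pairing}, $\cM_V\subseteq\ker\mt^V$. Equality holds by
Lemma~\ref{L:M}. A strictly larger ideal contains $\Id_V$, hence the
identities of all objects of $I_V$. The identities of the other
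indecomposables already lie in $\ker\mt^V$. Thus $\mt^V$ is simple.
\end{proof}

\subsection{The classification}
We call an indecomposable object $V$ \emph{right ambidextrous} if
$\brk{-}:\End(V)\to\kk$ extends to a trace on $I_V$. By \cite{GKP1,GPV} this
agrees with the usual notion. The standing assumptions are that $\kk$ is a
field and that $\cat$ is a Krull--Schmidt pivotal $\kk$-category whose
indecomposable objects are absolutely indecomposable.

\begin{theorem}\label{T:main}
\begin{enumerate}
\item For any right ideal $I$, the assignment $I_V\mapsto\mt^V$ is a bijection
\[
\{I_V\text{ maximal in }I\mid D_V\cong D_V^*\}\longrightarrow
\{\text{simple traces on }I\}/\kk^\times .
\]
The traces attached to distinct ideals $I_V$ are linearly independent.
\item An indecomposable object $V$ is right ambidextrous if and only if
$D_V\cong D_V^*$ and $[V\otimes V^*:D_V]=1$.
\item For indecomposable $V$, the space of all traces on $I_V$ is the dual of
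\[
\Hom(D_V^*,D_V)\big/\big(\{f:\eps f=0\}+\{f:f\eps^*=0\}\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{L:exist} the traces $\mt^V$ are simple and are supported on
disjoint classes of indecomposables. Only surjectivity remains.

Let $\mt$ be simple, and let $U,V$ be indecomposables with $\mt_U\neq0$ and
$\mt_V\ne0$. The morphisms factoring through an object of $I_U$ form an ideal
not contained in $\ker\mt$. Hence $\Id_V=n+f$, where $n\in\ker\mt$ and $f$
factors through $I_U$. As $n$ is not invertible, $f$ is, and $V\in I_U$. By
symmetry $I_U=I_V$.

Fix such a $V$. If $U\in I$ is indecomposable and $V\in I_U$, then $\mt_U\ne0$,
because a trace on $I_U$ is determined by $\mt_U$. So $I_V$ is maximal in $I$.
Lemma~\ref{L:M} gives $\ker\mt\subseteq\cM_V$, and simplicity gives equality.
By Lemma~\ref{L:unique}, $D_V$ is self-dual and $\mt$ is a multiple of $\mt^V$
on $I_V$. Both traces vanish on the indecomposables outside $I_V$.

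(2) The form $\brk-$ vanishes on the proper ideal $\cM_V\cap\End(V)$. If it
extends to a trace, Lemma~\ref{L:unique} shows that $D_V$ is self-dual and that
the extension is a multiple of $\mt^V$. The pairing $\brk{gf}$ has rank one, so
$[V\otimes V^*:D_V]=1$. Conversely, under the two conditions,
$\ker\mt^V\cap\End(V)$ is an ideal of codimension one. It is therefore the
radical, and $\mt^V_V$ is a nonzero multiple of $\brk-$.

(3) Combine Theorem~\ref{T:pairs} with Lemmas~\ref{L:formula}
and~\ref{L:duflo}.
\end{proof}

If $V$ is absolutely simple, then $\Hom(V\otimes V^*,\unit)$ is
one-dimensional and the multiplicity condition in (2) is automatic. The
objects $D_V$ and $D_V^*$ are then the summands called $W_{j'}$ and $W_j$ in
\cite{GKP2}, and we recover the main theorem of that paper. For $V=\unit$ the
rank formula is the familiar relation between the categorical trace and
trivial summands of tensor products; compare \cite{BC}.

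\begin{corollary}\label{C:duality}
Suppose there is a linear equivalence $\tau:\cat^{\mathrm{op}}\to\cat$ with
$\tau X\cong X$ for all $X$. Then every Duflo object is self-dual. Thus the
simple traces on any right ideal $I$ are indexed, up to scalars, by all the
$I_V$ that are maximal in $I$.
\end{corollary}

\begin{proof}
The functor $\tau$ turns the cover $\eps$ into a hull $\unit\to D_V$ for
$I_V$. Apply Lemma~\ref{L:duflo}(1).
\end{proof}

Taking $\tau$ to be the contravariant duality, the corollary applies to tilting
modules for reductive groups in every characteristic and for quantum groups.

\section{Examples}

\subsection{The alternating group $A_4$}\label{SS:A4}
Let $\kk$ be algebraically closed of characteristic two, and write
$A_4=E\rtimes\langle g\rangle$ with $E$ the Klein four group. Let $\omega$ be a
primitive cube root of unity. Then $\kk E=\kk[x,y]/(x^2,y^2)$ with
$gxg^{-1}=\omega x$ and $gyg^{-1}=\omega^{-1}y$. For $n\geq2$ let $V_n$ have
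basis $a_1,b_1,\dots,a_n,b_n$ and action
\begin{gather*}
xa_i=b_i,\qquad ya_i=b_{i+1},\qquad xb_i=yb_i=0,\\
ga_i=\omega^{i-n}a_i,\qquad gb_i=\omega^{i-n+1}b_i,
\end{gather*}
where $a_{n+1}=b_{n+1}=0$.

\begin{proposition}
The space of traces on $I_{V_n}$ has dimension $\lfloor(n+1)/3\rfloor$. The
Duflo object of $V_n$ is self-dual if and only if $n\equiv2\pmod 3$.
\end{proposition}

\begin{proof}
Put $V=V_n$. The algebra $\End_E(V)$ is spanned by the powers of the shift
$s:a_i\mapsto a_{i+1}$, $b_i\mapsto b_{i+1}$, and by the matrix units
$a_i\mapsto b_j$. So $V$ is indecomposable over $E$. The basis
$a_i'=b^*_{n+1-i}$, $b_i'=a^*_{n+1-i}$ identifies $V^*$ with $V$ twisted by the
character $g\mapsto\omega^{n-2}$. Comparing the actions of $g$ on the line
$\ker y/\operatorname{im}x$ shows that $V^*\cong V$ exactly when
$n\equiv2\pmod3$.

By Conlon's calculation of the Green ring of $E$ \cite{Con}, for $n\ge2$ the
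$E$-module $V\otimes V$ is the sum of two copies of $V$ and a free module.
Since $V$ is not projective, it is its own Duflo object over $E$. The form
$\eps=a_n^*$ generates $\Hom_E(V,\kk)$ over $\End_E(V)$, so it is a cover, and
$\tev_V$ factors through it over $E$. As $\eps$ is $A_4$-linear, averaging over
$\langle g\rangle$ gives such a factorization over $A_4$. Hence $D_V\cong V$,
with cover $\eps$ and hull $\eta:1\mapsto b_1'$.

Regard $f\in\Hom_{A_4}(V^*,V)$ as an element of $\End_E(V)$. Each of the
conditions $\eps f=0$ and $f\eta=0$ says that all powers of $s$ have
coefficient zero in $f$. The quotient in Theorem~\ref{T:main}(3) is therefore
$\Hom_{A_4}(\kk,V)$. This has as a basis the $b_i$ with $i\equiv n-1\pmod3$.
\end{proof}

Thus $I_{V_3}$ has a nonzero trace although its Duflo object is not self-dual,
and the number of independent traces on $I_{V_n}$ is unbounded.

\subsection{The nilpotent cone}\label{SS:cone}
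We prepare for quantum groups with a geometric estimate. Let $G$ be a complex
simple group of adjoint type, with Lie algebra $\fg$ and nilpotent cone $\cN$.
Let $z\in\Gm$ act on $\fg$ by $z^{-2}$, so that linear functions have weight
$2$. For a $(G\times\Gm)$-module $M$, write $M_{(n)}$ for the weight $n$ part
of $M^G$. For $Y$ locally closed in $X$, we abbreviate the local cohomology
$H^i_Y(X,\cO_X)$ to $H^i_Y(X)$.

For a nilpotent orbit $O$, let $X_O$ be the normalization of $\overline O$. The
cone $\cN$ itself is of this form. By Hinich \cite{Hi} and Panyushev \cite{Pa},
$X_O$ is Gorenstein, and in particular Cohen--Macaulay. It has finitely many
$G$-orbits. Each orbit $Q$ is a finite cover of a nilpotent orbit, so it has
even dimension. The top power of the Kirillov--Kostant form is a nowhere
vanishing $G$-invariant form $v_Q$ on $Q$ of weight $\dim Q$. Since
$X_O\setminus O$ has codimension at least two, $v_O$ trivializes the canonical
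sheaf of $X_O$.

\begin{lemma}\label{L:weights}
Let $Q$ be a $G$-orbit of codimension $c$ in $X=X_O$.
\begin{enumerate}
\item All weights of $H^i_Q(X)^G$ are at most $-i$.
\item The map $H^{i-c}(Q,\cO_Q)_{(c-i)}\to H^i_Q(X)_{(-i)}$ induced by the
section $v_Q/v_O$ of
$\omega_Q\otimes\omega_X^{-1}=\mathcal Ext^c(\cO_Q,\cO_X)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x\in Q$, and complete its image $e\in\cN$ to an
$\mathfrak{sl}_2$-triple $(e,h,f)$. Let $\gamma$ be the cocharacter with
derivative $h$. The torus $\{(\gamma(z),z)\}\subset G\times\Gm$ fixes $e$, hence
also $x$, and we use it to grade fibres at $x$. On $G$-invariants it gives the
original grading.

Let $\mathfrak u$ be the Lie algebra of the unipotent radical of $G_x$. Its
weights are at least $1$. For an equivariant vector bundle $\cV$ on $Q$, the
space $H^k(Q,\cV)^G=H^k(G_x,\cV_x)$ is a graded subquotient of
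$\Lambda^k\mathfrak u^*\otimes\cV_x$. Consequently
\begin{equation}\label{E:bound}
\cV_x\text{ has weights}\le w\quad\Longrightarrow\quad
H^k(Q,\cV)^G\text{ has weights}\le w-k.
\end{equation}

Let $S$ be the connected component through $x$ of the scheme-theoretic preimage
in $X$ of the Slodowy slice $e+\ker\operatorname{ad}f$. By base change
$G\times S\to X$ is smooth, so $S$ is normal. The graded domain $\C[S]$ is
finite over the coordinate ring of the slice, whose generators have positive
weight. It follows that $\C[S]$ has no negative weights and has $\C$ in weight
zero. So the maximal ideal $\mathfrak m$ of $x$ has positive weights.

Now work on the open set $X\setminus(\overline Q\setminus Q)$, and let $J$ be
the ideal sheaf of $Q$. By smoothness of $G\times S\to X$, the equivariant
vector bundle $J^m/J^{m+1}$ on $Q$ has fibre
$\mathfrak m^m/\mathfrak m^{m+1}$. Since $X$ is Gorenstein, every vector bundle
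$\cV$ on $Q$ satisfies
\[
R\mathcal Hom(\cV,\cO_X)=\cV^\vee\otimes\omega_Q\otimes\omega_X^{-1}[-c].
\]
Hence the local cohomology sheaves
$\varinjlim\mathcal Ext^j(\cO_X/J^m,\cO_X)$ vanish for $j\ne c$. For $j=c$ the
sheaf has an increasing exhaustive filtration with layers
\[
(J^m/J^{m+1})^\vee\otimes\omega_Q\otimes\omega_X^{-1},\qquad m\ge0.
\]
The bottom layer is generated by $v_Q/v_O$, of weight $-c$. The fibres of the
other layers have weights less than $-c$. Both assertions follow from
\eqref{E:bound} with $k=i-c$.
\end{proof}

\begin{lemma}\label{L:vanish}
For every nilpotent orbit $O$ and every $k>0$, we have
$H^k(O,\cO_O)_{(-k)}=0$.
\end{lemma}

\begin{proof}
As $X_O$ is affine, $H^k(O,\cO_O)\cong H^{k+1}_{X_O\setminus O}(X_O)$. Stratify
$X_O\setminus O$ by orbits. The long exact sequences of local cohomology and
Lemma~\ref{L:weights}(1) show that the $G$-invariants of this space have
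weights at most $-k-1$.
\end{proof}

\begin{proposition}\label{P:cone}
For a closed $G$-stable subset $Z\subseteq\cN$, the dimension of
\[
H(Z)=\bigoplus_i H^i_Z(\cN)_{(-i)}
\]
is at most the number of irreducible components of $Z$.
\end{proposition}

\begin{proof}
Put $A=\C[\cN]$, and trivialize $\omega_\cN$ as above. A finite morphism
$Y\to Z$ gives maps
\[
\Ext^i_A(\C[Y],A)\to\Ext^i_A(\C[Z],A)\to H^i_Z(\cN),
\]
which are natural in $Y$ and $Z$. If $Y$ is a normal variety of dimension
$\dim\cN-c$, then $\Ext^c_A(\C[Y],A)$ is the space of top forms on the smooth
locus of $Y$. For an orbit $O\subseteq Z$ of codimension $c$ in $\cN$, the form
$v_O$ on $X_O$ thus defines a class $[O]\in H^c_Z(\cN)_{(-c)}$.

These classes span $H(Z)$. Indeed, let $O$ be open in $Z$ and consider the
exact sequence
\[
H(Z\setminus O)\to H(Z)\to\bigoplus_iH^i_O(\cN)_{(-i)}.
\]
By Lemmas~\ref{L:weights}(2) and~\ref{L:vanish}, the last space is spanned by
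the image of $[O]$. Now use induction on the number of orbits.

It remains to show that $[O]=0$ if $O$ lies in the closure of another orbit
$O_1\subseteq Z$. Choose an orbit $Q\subset X_{O_1}$ lying over $O$, and let
$Y$ be the normalization of $\overline Q$. The complement of $Q$ in $Y$ has
codimension at least two, so $v_Q\in\Ext^c_A(\C[Y],A)$. The morphism $Y\to Z$
factors through $X_O$, and the trace map on top forms sends $v_Q$ to
$\deg(Q/O)\,v_O$. So the image of $v_Q$ in $H^c_Z(\cN)$ is a nonzero multiple
of $[O]$. But $Y\to Z$ also factors through $X_{O_1}$, and
\[
\Ext^c_A(\C[X_{O_1}],A)=0
\]
because $A$ is Gorenstein and $X_{O_1}$ is Cohen--Macaulay of dimension
different from $\dim\cN-c$. Hence $[O]=0$.
\end{proof}

\subsection{Quantum groups at a root of unity}\label{SS:quantum}
Let $\ell$ be odd, greater than the Coxeter number, and prime to $3$ in type
$G_2$. Let $\zeta\in\C$ be a primitive $\ell$th root of unity. Write $\cF$ for
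the category of finite-dimensional type $\mathbf1$ modules of Lusztig's quantum
group $U_\zeta(\fg)$, and $\Tilt\subset\cF$ for the tilting modules. The small
quantum group $u_\zeta$ has cohomology ring $\C[\cN]$, and $\supp M\subseteq\cN$
denotes the support of $\Ext^\bullet_{u_\zeta}(M,M)$. Let $\pi:\Nt\to\cN$ be the
Springer resolution and put $\cD=D^b\mathrm{Coh}^{G\times\Gm}(\Nt)$. We use the
following known results.
\begin{enumerate}
\item[(Q1)] \cite{Os,Be1,Be2} The supports of indecomposable tilting modules
are exactly the closures of nilpotent orbits. For indecomposable $T,T'$ we have
$T'\in I_T$ in $\Tilt$ if and only if $\supp T'\subseteq\supp T$. Thus the
nonzero ideals of $\Tilt$ are
\[
I_Z=\{T\mid\supp T\subseteq Z\},
\]
for $Z\subseteq\cN$ nonempty, closed and $G$-stable.
\item[(Q2)] \cite{ABG} There is a triangulated functor $\Psi:\cD\to D^b(\cF)$
with $\Psi(\cO_{\Nt})=\unit$, which induces isomorphisms
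\[
\Hom(\Psi E,\Psi F)\cong\bigoplus_i\Ext^i_{\Nt}(E,F)_{(-i)}
\]
compatible with composition.
\item[(Q3)] \cite{Be1} The exotic $t$-structure on $\cD$ is bounded and has a
heart of finite length. Up to shift, the images $\Psi E$ of its simple objects
are exactly the indecomposable tilting modules in the principal block.
Moreover $\supp\Psi E=\pi(\supp E)$, since
$\Ext^\bullet_{u_\zeta}(\Psi E,\Psi E)\cong\Ext^\bullet_{\Nt}(E,E)$ over
$\C[\cN]$; see also \cite{ABG,BL}.
\item[(Q4)] Tensoring with a finite-dimensional $(G\times\Gm)$-module is exact
for the exotic $t$-structure. Indeed, the equivalence of \cite{AB} takes this
$t$-structure to the perverse one \cite{Be1}, and takes tensoring to
convolution with a central sheaf, which is exact \cite{Ga}.
\end{enumerate}

We also use the standard monoidal equivalence $K^b(\Tilt)\cong D^b(\cF)$. For an
ideal $I$ of $\Tilt$, let $\widehat I=\cF\cap K^b(I)$. This is an ideal of
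$\cF$; see \cite{Gr}. The definition of $\PP(\cA)$ makes sense for any full
subcategory $\cA$ of $D^b(\cF)$.

\begin{lemma}\label{L:complexes}
\begin{enumerate}
\item If $I\subseteq\Tilt$ is a full additive subcategory and
$I\subseteq\cA\subseteq K^b(I)$, then $\PP(I)\to\PP(\cA)$ is injective.
\item If $I$ is an ideal, every trace $\mt$ on $I$ extends uniquely to
$\widehat I$. If $M\in\widehat I$ is represented by $C\in K^b(I)$, then
$\mt_M(\Id_M)=\sum_i(-1)^i\mt_{C^i}(\Id_{C^i})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For chain maps $a:C\to\unit$ and $b:\unit\to C$, consider the class
$[a^0,b^0]\in\PP(I)$ of their degree zero components. If $b^0=dh$, then
$[a^0,b^0]=[a^0d,h]=0$, and likewise if $a$ is null-homotopic. So
$[a,b]\mapsto[a^0,b^0]$ is a well defined left inverse to the map in (1).

Suppose $C$ represents a module. The subcomplex $C^{\ge0}$ then also represents
a module in $\widehat I$. The map $b$ factors through $C^{\geq0}\to C$, and the
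restriction of $a$ factors through $C^{\ge0}\to C^0$. Hence $[a,b]=[a^0,b^0]$
in $\PP(\widehat I)$, and $\PP(I)\cong\PP(\widehat I)$. Theorem~\ref{T:pairs}
gives the unique extension. The degree zero components of $\coev_C$ and
$\tev_C$ are $\sum\coev_{C^i}$ and $\sum(-1)^i\tev_{C^i}$, which gives the
formula.
\end{proof}

Let $\cD_Z\subseteq\cD$ consist of the complexes whose cohomology sheaves are
supported on $\pi^{-1}(Z)$. Let $I_Z^0$ be the part of $I_Z$ in the principal
block.

\begin{lemma}\label{L:local}
We have $I^0_Z\subseteq\Psi(\cD_Z)\subseteq K^b(I_Z^0)$.
\end{lemma}

\begin{proof}
By (Q3), it suffices to show that if $F\in\cD_Z$, then each simple constituent
$E$ of the exotic cohomology of $F$ lies in $\cD_Z$. Some power of the ideal of
$Z$ annihilates $\Ext^0_{\Nt}(F,F)$. Let $W\subset\C[\cN]$ be a
finite-dimensional $(G\times\Gm)$-submodule generating that power.
Multiplication is a natural transformation $W\otimes(-)\to\Id$ on $\cD$. It
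vanishes on $F$, because $G\times\Gm$ is reductive and so forgetting the
equivariant structure is faithful. Both functors are $t$-exact by (Q4). The
transformation therefore vanishes on the exotic cohomology objects of $F$ and
on their subquotients. Thus $W$ annihilates the cohomology sheaves of $E$, and
$E\in\cD_Z$.
\end{proof}

\begin{theorem}\label{T:quantum}
Let $Z\subseteq\cN$ be closed and $G$-stable, with irreducible components
$Z_1,\dots,Z_r$. Choose indecomposable tilting modules $T_j$ with
$\supp T_j=Z_j$. Then the simple traces $\mt^{T_1},\dots,\mt^{T_r}$ form a
basis of the space of all traces on $I_Z$. Their extensions form a basis of the
space of all traces on the ideal $\widehat{I_Z}$ of $\cF$.
\end{theorem}

\begin{proof}
By (Q1), the ideals $I_{T_j}$ are those which are maximal in $I_Z$.
Theorem~\ref{T:main} and Corollary~\ref{C:duality} provide the $r$ linearly
independent traces. It remains to prove that $\dim\PP(I_Z)\le r$.

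Only the principal block contributes to $\PP(I_Z)$. By
Lemmas~\ref{L:complexes}(1) and~\ref{L:local}, the space
$\PP(I_Z)=\PP(I_Z^0)$ embeds in $\PP(\cA)$, where $\cA$ is the full subcategory
on $\Psi(\cD_Z)$.

Let $J$ be the ideal sheaf of $\pi^{-1}(Z)$, and put
$K_m=R\mathcal Hom(\cO_{\Nt}/J^m,\cO_{\Nt})$. Since $\Nt$ is smooth, these
objects lie in $\cD_Z$. They form a direct system with compatible maps
$\eps_m:K_m\to\cO_{\Nt}$, and for $F\in\cD$,
\begin{equation}\label{E:limit}
\varinjlim\Ext^i_{\Nt}(F,K_m)=H^i_{\pi^{-1}(Z)}(\Nt,F^\vee).
\end{equation}
If $F\in\cD_Z$, the right side equals $\Ext^i_{\Nt}(F,\cO_{\Nt})$. By (Q2),
every morphism from an object of $\cA$ to $\unit$ then factors through some
$\Psi\eps_m$. Hence the map
\[
\varinjlim\Hom(\unit,\Psi K_m)\to\PP(\cA),\qquad b\mapsto[\Psi\eps_m,b],
\]
is surjective. Take $F=\cO_{\Nt}$ in \eqref{E:limit}. Together with (Q2) and
$R\pi_*\cO_{\Nt}=\cO_\cN$, this identifies the source of the map with $H(Z)$.
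Proposition~\ref{P:cone} gives $\dim\PP(I_Z)\le r$. The last assertion follows
from Lemma~\ref{L:complexes}(2).
\end{proof}

In particular, for every indecomposable tilting module $T$, the ideal $I_T$ has
exactly one nonzero trace up to a scalar, and this trace vanishes on all
modules of smaller support. We have not determined whether the simple traces
also span for reductive groups in positive characteristic.

\subsection{Simple modules for quantum groups}
Assume in addition that $\ell$ is prime to the bad primes of $\fg$. For a
simple module $L\in\cF$ of highest weight $\mu$, let $s(L)$ be the number of
positive roots $\theta$ with $\ell\mid\langle\mu+\rho,\theta^\vee\rangle$. Write
$\dim_qM=\sum_\nu(\dim M_\nu)q^{(2\rho,\nu)}$. Drupieski, Nakano and Parshall
show that $\dim_qL$ vanishes at $q=\zeta$ to order exactly $s(L)$
\cite[proof of Theorem~3.3]{DNP}. Lemma~\ref{L:complexes} lets us combine this
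with the traces of \cite{HW}.

\begin{theorem}\label{T:simples}
Every simple module $L\in\cF$ is right ambidextrous. Let $\mt$ be the trace on
$I_L$ with $\mt_L(\Id_L)=1$. Then
\[
\mt_M(\Id_M)=\lim_{q\to\zeta}\frac{\dim_qM}{\dim_qL}
\qquad\text{for all }M\in I_L .
\]
If $L'\in I_L$ is simple, then $s(L')\ge s(L)$, with equality if and only if
$\mt_{L'}(\Id_{L'})\ne0$.
\end{theorem}

\begin{proof}
Put $s=s(L)$, $\hbar=q-\zeta$ and $R=\C[[\hbar]]$. Tilting modules $T$ and their
morphisms $f$ have lifts $T_R$ and $f_R$ to the quantum group over $R$. By
\cite{HW}, the $T$ for which the quantum trace $\operatorname{Tr}_q$ maps
$\End(T_R)$ into $\hbar^sR$ form an ideal $N_s$, and
$f\mapsto\hbar^{-s}\operatorname{Tr}_q(f_R)\bmod\hbar$ is a trace $\mt'$ on
$N_s$.

An endomorphism of $T_R$ preserves the canonical filtration by direct sums of
Weyl modules. So its quantum trace is an $R$-linear combination of the quantum
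dimensions of the Weyl factors. If $T$ is in the linkage class of $L$, Weyl's
formula shows that these are divisible by $\hbar^s$, and $T\in N_s$. Now $L$ is
represented by a complex of tilting modules in its own linkage class. Hence
$I_L\subseteq\widehat{N_s}$.

By Lemma~\ref{L:complexes}(2), the extension of $\mt'$ satisfies
$\mt'_M(\Id_M)=(\hbar^{-s}\dim_qM)|_{q=\zeta}$ for $M\in\widehat{N_s}$. This is
nonzero for $M=L$ by \cite{DNP}. So $L$ is right ambidextrous, and rescaling
gives the formula. Applying \cite{DNP} to $L'$ gives the last assertion.
\end{proof}

\begin{thebibliography}{GKP3}

\bibitem[AB]{AB} S. Arkhipov and R. Bezrukavnikov, \emph{Perverse sheaves on
affine flags and Langlands dual group}, Israel J. Math. 170 (2009).

\bibitem[ABG]{ABG} S. Arkhipov, R. Bezrukavnikov and V. Ginzburg, \emph{Quantum
groups, the loop Grassmannian, and the Springer resolution}, J. Amer. Math.
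Soc. 17 (2004).

\bibitem[BBG]{BBG} A. Beliakova, C. Blanchet and A. Gainutdinov, \emph{Modified
trace is a symmetrised integral}, Selecta Math. 27 (2021).

\bibitem[BC]{BC} D. Benson and J. Carlson, \emph{Nilpotent elements in the
Green ring}, J. Algebra 104 (1986).

\bibitem[Be1]{Be1} R. Bezrukavnikov, \emph{Cohomology of tilting modules over
quantum groups and $t$-structures on derived categories of coherent sheaves},
Invent. Math. 166 (2006).

\bibitem[Be2]{Be2} R. Bezrukavnikov, \emph{Perverse sheaves on affine flags and
nilpotent cone of the Langlands dual group}, Israel J. Math. 170 (2009).

\bibitem[BL]{BL} R. Bezrukavnikov and A. Lachowska, \emph{The small quantum
group and the Springer resolution}, arXiv:math/0609819.

\bibitem[Con]{Con} S. B. Conlon, \emph{Certain representation algebras},
J. Austral. Math. Soc. 5 (1965).

\bibitem[CGP]{CGP} F. Costantino, N. Geer and B. Patureau-Mirand,
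\emph{Admissible skein modules}, arXiv:2302.04493.

\bibitem[Cou]{Cou} K. Coulembier, \emph{Tensor ideals, Deligne categories and
invariant theory}, Selecta Math. 24 (2018).

\bibitem[CEO]{CEO} K. Coulembier, P. Etingof and V. Ostrik, \emph{Tensor ideals
of abelian type and quantum groups}, arXiv:2511.08859.

\bibitem[DNP]{DNP} C. Drupieski, D. Nakano and B. Parshall,
\emph{Differentiating the Weyl generic dimension formula and support varieties
for quantum groups}, arXiv:0905.4707; published version in Adv. Math. 229
(2012).

\bibitem[Ga]{Ga} D. Gaitsgory, \emph{Construction of central elements in the
affine Hecke algebra via nearby cycles}, Invent. Math. 144 (2001).

\bibitem[GKP1]{GKP1} N. Geer, J. Kujawa and B. Patureau-Mirand,
\emph{Generalized trace and modified dimension functions on ribbon categories},
Selecta Math. 17 (2011).

\bibitem[GKP2]{GKP2} N. Geer, J. Kujawa and B. Patureau-Mirand,
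\emph{Ambidextrous objects and trace functions for nonsemisimple categories},
arXiv:1106.4477.

\bibitem[GKP3]{GKP3} N. Geer, J. Kujawa and B. Patureau-Mirand, \emph{M-traces
in (non-unimodular) pivotal categories}, arXiv:1809.00499.

\bibitem[GPV]{GPV} N. Geer, B. Patureau-Mirand and A. Virelizier, \emph{Traces
on ideals in pivotal categories}, Quantum Topol. 4 (2013).

\bibitem[Gr]{Gr} J. Gruber, \emph{Tensor ideals for quantum groups via minimal
tilting complexes}, arXiv:2211.10037.

\bibitem[HW]{HW} T. Heidersdorf and H. Wenzl, \emph{Generalized negligible
morphisms and their tensor ideals}, arXiv:1912.09457.

\bibitem[Hi]{Hi} V. Hinich, \emph{On the singularities of nilpotent orbits},
Israel J. Math. 73 (1991).

\bibitem[MM]{MM} V. Mazorchuk and V. Miemietz, \emph{Cell 2-representations of
finitary 2-categories}, Compos. Math. 147 (2011).

\bibitem[Os]{Os} V. Ostrik, \emph{Tensor ideals in the category of tilting
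modules}, Transform. Groups 2 (1997).

\bibitem[Pa]{Pa} D. Panyushev, \emph{Rationality of singularities and the
Gorenstein property for nilpotent orbits}, Funct. Anal. Appl. 25 (1991).

\bibitem[SS]{SS} T. Shibata and K. Shimizu, \emph{Modified traces and the
Nakayama functor}, Algebr. Represent. Theory 26 (2023).

\end{thebibliography}
\end{document}
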